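\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}

\title{Completeness and counting of the off-diagonal Bethe ansatz solutions of the XXX spin chain with unparallel boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Yang, Shi and Wang described the open XXX chain of length $N$ by a family of $T-Q$ relations with three $Q$-functions, labelled by an integer $M$, and conjectured that a fixed $M$ gives the whole spectrum. We prove this for every $M$, all unparallel boundary fields and all inhomogeneities. For the homogeneous chain with generic fields, the Bethe ansatz equations have exactly $\binom{N}{2M}$ solutions with distinct, non-singular roots for each eigenstate. Genericity cannot be dropped, even for real fields. We then show that Bethe ansatz equations of product form, with one more root, are complete for all nonzero unparallel fields.

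\vspace{0.5cm}\noindent{\it PACS:} 75.10.Pq, 02.30.Ik
\end{abstract}

\section{Introduction}

Exactly solvable models are useful because their spectra can be reduced to algebraic equations for a small number of Bethe roots \cite{Bax82}. To rely on such a reduction one has to know that it is complete: each allowed solution should give an eigenvalue, and each eigenvalue should occur a known number of times.

For models without $U(1)$ symmetry the reduction is provided by the off-diagonal Bethe ansatz \cite{Ring}. Cao, Yang, Shi and Wang \cite{CYSW} applied it to the Hamiltonian
\begin{equation}\label{H}
H=\sum_{j=1}^{N-1}\vec\sigma_j\cdot\vec\sigma_{j+1}+\frac1p\,\sigma^z_N+\frac1q\,(c\,\sigma_1^z+s\,\sigma_1^x),
\qquad c=\cos\varphi,\quad s=\sin\varphi .
\end{equation}
The fields are unparallel when $s\neq0$. For each $M=0,\dots,[N/2]$ and each of two signs, they found a $T-Q$ relation with three polynomials $Q,Q_1,Q_2$ and $N$ Bethe roots. For odd $N$ they added a relation with $N+1$ roots. These relations solve functional equations which every eigenvalue must obey. They conjectured that the two signs together, even at a fixed $M$, give the whole spectrum.

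Later proofs concern $M=0$, where the relation is linear in $Q$. Nepomechie \cite{Nep13} found numerically that $M=0$ with one sign suffices. Kitanine, Maillet and Niccoli \cite{KMN} proved this by separation of variables for generic inhomogeneities; see also \cite{KMNT}. The argument of \cite{CYSW15} includes the homogeneous limit, but takes non-degeneracy of the spectrum as an input. These results are about the $T-Q$ relation and do not show that the roots are distinct. For $M>0$ the relation is nonlinear, and we know only of numerical evidence \cite{Nep13,Jiang}. In particular, Jiang et al.\ \cite{Jiang} took the largest $M$ and $N\le 6$, and observed one solution per level for even $N$ and two for odd $N$.

In this paper we treat the whole family. The results are as follows.
\begin{itemize}
\item Each $T-Q$ relation of \cite{CYSW}, with one value of $M$ and one sign, gives every eigenvalue, for all unparallel fields and all inhomogeneities (Theorem \ref{T1}).
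\item For the homogeneous chain with generic fields, the Bethe ansatz equations have exactly $2^N\binom N{2M}$ solutions with distinct, non-singular roots, $\binom N{2M}$ for each eigenvalue. The additional relation for odd $N$ gives each eigenvalue twice (Theorem \ref{T2}).
\item For every $N\ge2$ there are real unparallel fields at which the non-singular solutions with $M=0$ miss an eigenvalue. The same holds for $M=N/2$ (Theorem \ref{T3}).
\item One more root removes all exceptional fields (Theorem \ref{T4}). For \emph{any} $p,q,s\ne0$ and all but finitely many values of a free constant $\zeta$, each eigenvalue comes from exactly two solutions, with distinct non-singular roots $\nu_1,\dots,\nu_{N+1}$, of
\begin{equation}\label{new}
(\nu_j+p)(\nu_j+q)\prod_{l\ne j}(\nu_j+\nu_l)(\nu_j+\nu_l+1)
=\frac{1+(-1)^Nc}{2}\,(\nu_j^2+\nu_j-\zeta)\,\nu_j^{2N}.
\end{equation}
There are no other solutions of this kind.
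\end{itemize}

Section 2 fixes the notation and lists the known properties of the transfer matrix that we use. In Section 3 we show that the functional relations determine the spectrum of the homogeneous chain. Section 4 treats the $T-Q$ relations and Section 5 the Bethe ansatz equations. Section 6 contains some discussion. Two longer proofs are placed in Appendices A and B.

\section{Transfer matrix}

Let $R(u)=u+\mathcal P$, where $\mathcal P$ permutes the factors of $\Cb^2\otimes\Cb^2$, and let
\[
K^-(u)=p+u\,\sigma^z,\qquad K^+(u)=q+(u+1)(c\,\sigma^z+s\,\sigma^x).
\]
All parameters are complex unless stated otherwise. With inhomogeneities $\theta_1,\dots,\theta_N$, the double-row monodromy matrix and the transfer matrix are
\begin{align*}
\mathbb T_0(u)&=R_{01}(u-\theta_1)\cdots R_{0N}(u-\theta_N)\,K_0^-(u)\,R_{0N}(u+\theta_N)\cdots R_{01}(u+\theta_1),\\
\tau(u)&={\rm tr}_0\,K_0^+(u)\,\mathbb T_0(u).
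\end{align*}
The operators $\tau(u)$ commute, and $H=\tau'(0)\tau(0)^{-1}-N$ when all $\theta_j=0$ \cite{Skl88,CYSW}. Throughout we write
\[
x=u(u+1),\qquad \tilde f(u)=f(-u),
\]
and we introduce the functions
\begin{gather*}
G(u)=u\prod_{j=1}^N(u^2-\theta_j^2),\qquad F(u)=G(u)G(u+1),\\
a(u)=\frac{2(u+p)(u+q)}{2u+1}\,G(u+1),\qquad
d(u)=a(-u-1)=\frac{2(u+1-p)(u+1-q)}{2u+1}\,G(u).
\end{gather*}
The function $F$ is a monic polynomial in $x$ of degree $2N+1$.

We take the following facts from \cite[Sections 4 and 6]{CYSW}; the operator identity is proved in \cite[Section 3.2]{Aniso}. The transfer matrix is a polynomial in $x$, and
\begin{equation}\label{known}
\tau(u)=2c\,x^{N+1}+O(x^N),\qquad \tau(0)=a(0),\qquad
\tau(\theta_j)\tau(-\theta_j)=a(\theta_j)a(-\theta_j),
\end{equation}
the last equality being for generic $\theta_j$. Hence the even polynomial
\begin{equation}\label{fr}
(1-4u^2)\,(\tau\tilde\tau-a\tilde a)\quad\mbox{is divisible by}\quad u\,G(u).
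\end{equation}
By continuity, (\ref{fr}) holds for all values of the parameters.

An \emph{eigenvalue} means the polynomial $\La(u)$ by which $\tau(u)$ acts on a common eigenvector. Counted with multiplicity, the eigenvalues are the diagonal entries of $\tau(u)$ in a simultaneous unitary triangularization. Since the unitary group is compact, they depend continuously on the parameters as an unordered family.

To compare with \cite{CYSW}, put $c=(1+\xi^2)^{-1/2}$ and $s=c\,\xi$. Our $q$ and $\tau$ are then $c$ times theirs. Their second sign corresponds to $(p,q)\to(-p,-q)$. Conjugation by $\sigma^y$ in all spaces gives
\begin{equation}\label{flip}
\tau(u;-p,-q)=(\sigma^y)^{\otimes N}\,\tau(u;p,q)\,(\sigma^y)^{\otimes N},
\end{equation}
so results for one sign carry over to the other.

\section{Functional relations and the spectrum}

In this section all $\theta_j=0$. By (\ref{known}) and (\ref{fr}), each eigenvalue satisfies
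\begin{equation}\label{hom}
\La(u)=2pq+\sum_{j=1}^NI_j\,x^j+2c\,x^{N+1},\qquad
\La\tilde\La\equiv a\tilde a \pmod{u^{2N+2}} .
\end{equation}
The coefficients of $u^2,\dots,u^{2N}$ give $N$ quadratic equations for $I_1,\dots,I_N$. We shall need the converse. The use of B\'ezout's theorem for this purpose comes from \cite{CYSW15}. We supply the required non-degeneracy by a complete intersection argument, of the kind used for the periodic chain in \cite{MTV}.

\begin{Proposition}\label{P1}
(i) For real $p,q,\varphi$ the coefficients of $\tau(u)$ are real symmetric matrices. If moreover $ps\ne0$, there are $2^N$ distinct eigenvalues.

(ii) For all complex $p,q,\varphi$, every solution of (\ref{hom}) is an eigenvalue.
\end{Proposition}

\begin{proof}
The quadratic parts of the $N$ equations say that $b\tilde b\equiv0 \pmod{u^{2N+2}}$, where $b=\sum_{j=1}^N I_jx^j$. A nonzero $b$ vanishes at $u=0$ to order at most $N$. So these $N$ quadratic forms have no common zero except the origin. In particular (\ref{hom}) has no solution at infinity, and at most $2^N$ solutions.

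Let $\mathcal A$ be the quotient of $\Cb[I_1,\dots,I_N]$ by these forms. It is a graded complete intersection with Hilbert series $(1+t)^N$. It is therefore Gorenstein, and each nonzero ideal contains the one-dimensional component of degree $N$ \cite[Chapter 21]{Eis}.

(i) For real $u$ the matrices $R$ and $K^\pm$ are real symmetric, and $\mathbb T$ is a palindromic product. Hence $\mathbb T$ and $\tau$ are real symmetric.

Grade the space of states by the number of down spins, and let $|0\rangle$ have all spins up. The operator $\tau(u)$ has parts of degree $-1,0,1$. The part of degree $1$ is
\[
b(u)=s(u+1)B(u)=\sum_{j=1}^Nb_jx^j,
\]
where $B$ is the $(1,2)$ entry of $\mathbb T$. The degree $2$ parts of $[\tau(u),\tau(v)]=0$ and of (\ref{fr}) show that $I_j\mapsto b_j$ defines an action of $\mathcal A$.

Take $0<u<|p|$. The entries of $R(u)$ are non-negative and $p\pm u$ have the sign of $p$, so ${\rm sgn}(p)B(u)$ has non-negative entries. An entry that turns one up spin down and leaves the others unchanged is positive: use the exchange term once at that site, and diagonal entries everywhere else. Hence $B(u)^N|0\rangle\neq0$.

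The annihilator of $|0\rangle$ in $\mathcal A$ thus misses the component of degree $N$, so it is zero. Since $\dim\mathcal A=2^N$, the vector $|0\rangle$ is cyclic for the $b_j$. By induction on the number of down spins it is cyclic for the coefficients of $\tau$. Commuting real symmetric matrices with a cyclic vector have simple joint spectrum.

(ii) Let $\mathcal B$ be the irreducible threefold of points $(p,q,c,s)$ with $c^2+s^2=1$, and let $\mathcal S\subset\mathcal B\times\Cb^N$ be defined by (\ref{hom}). There are no solutions at infinity, so $\mathcal S\to\mathcal B$ is finite. Each irreducible component of $\mathcal S$ has dimension at least $3$, and hence maps onto $\mathcal B$.

The eigenvalues form a Zariski closed subset $\mathcal E\subset\mathcal S$, since the eigenvector ranges over a projective space. By (i) and the bound $2^N$, the set $\mathcal E$ contains the whole fibre over a Zariski dense subset of $\mathcal B$. So $\mathcal E$ meets each component in a set of dimension $3$, which gives $\mathcal E=\mathcal S$.
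\end{proof}

\section{The generalized $T-Q$ relations}

From now on $s\neq0$. In this section the $\theta_j$ are arbitrary. Choose integers $n,m\geq0$ with $k=n+m-N\geq0$, and a monic polynomial $g$ in $x$ of degree $k$. Put
\begin{equation}\label{Qs}
Q(u)=\prod_{j=1}^n(u-\lambda_j)(u+\lambda_j+1),\qquad
Q_2(u)=\prod_{j=1}^m(u-\nu_j),\qquad Q_1(u)=Q_2(-u-1).
\end{equation}
The $T-Q$ relation of type $(n,m,g)$ is
\begin{equation}\label{TQ}
\La(u)=a(u)\frac{Q(u-1)Q_1(u-1)}{Q(u)Q_2(u)}+d(u)\frac{Q(u+1)Q_2(u+1)}{Q(u)Q_1(u)}
+\frac{\kappa_m\,g(x)F(u)}{Q(u)Q_1(u)Q_2(u)},
\end{equation}
where $\kappa_m=2((-1)^mc-1)\ne0$. The relation of \cite{CYSW} with label $M$ has type $(N-2M,2M,1)$; our $\nu_j$ comprise their $\nu_j$ and $-\mu_j-1$. Their additional relation for odd $N$ has type $(0,N+1,x)$, and the types $(0,N+k,x^k)$ with $N+k$ even occur in \cite{Jiang}. Solutions are always counted as pairs of polynomials $(Q,Q_2)$, that is, up to relabelling the roots.

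Fix an eigenvalue $\La$. For any polynomial $Q$ in $x$ and any polynomial $Q_2$ in $u$, put $P=QQ_2$ and
\begin{equation}\label{W}
W[Q,Q_2]=Q_1(u)\,\bigl(\La P-a\tilde P\bigr)(u)-d(u)P(u+1)Q_2(u).
\end{equation}
Since $Q(u-1)Q_1(u-1)=\tilde P(u)$, the relation (\ref{TQ}) reads $W=\kappa_mgF$.

\begin{Lemma}\label{L1}
Let $Q$ be monic of degree $n'$ in $x$, and $Q_2$ monic of degree $m'$ in $u$. Then $W$ is a polynomial in $x$ of degree exactly $N+1+n'+m'$, with leading coefficient $\kappa_{m'}$.
\end{Lemma}

\begin{proof}
The map $u\to-u-1$ fixes $\La QQ_1Q_2$ and exchanges the other two terms of $W$. The only possible pole is a simple one at $u=-1/2$, and an invariant function has no such pole. At infinity the three terms have leading coefficients $2c(-1)^{m'}$, $-1$ and $-1$.
\end{proof}

In particular, $W$ cannot be divisible by $F$ if there are fewer than $N$ roots.

Suppose that $G(u)$ and $G(u+1)$ are coprime. Since $G$ is odd, this implies $G(-1/2)\ne0$, and we may define the linear space
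\begin{equation}\label{V}
V_\La=\{P\in\Cb[u]:\ \La P\equiv a\tilde P \pmod{G}\}.
\end{equation}
We call the parameters \emph{non-resonant} if in addition $G(p)G(q)\ne0$. For the homogeneous chain $V_\La$ is always defined, and non-resonance means $pq\ne0$.

\begin{Lemma}\label{L2}
(i) If $QQ_2\in V_\La$, then $F$ divides $W[Q,Q_2]$. The converse holds if $Q_1$ is coprime to $G$.

(ii) For non-resonant parameters, $V_\La$ has codimension $N$ in $\Cb[u]$ and contains a polynomial that does not vanish at $0$.
\end{Lemma}

\begin{proof}
(i) By (\ref{W}), $W\equiv Q_1(\La P-a\tilde P)\pmod G$. If $G(u)$ divides $W$, so does $G(u+1)$, by the symmetry $u\to-u-1$. Both claims follow.

(ii) In the ring $\Cb[u]/(G)$, of dimension $2N+1$, the element $a$ is invertible. The element $f=\La/a$ satisfies $f\tilde f=1$ and $f(0)=1$, by (\ref{known}) and (\ref{fr}). So $P\mapsto\tilde f\tilde P$ is a linear involution, and its fixed space is $V_\La/(G)$.

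This involution exchanges the local factors of the ring at opposite nonzero roots of $G$. The factor at $0$ is $\Cb[u]/(u^{2r+1})$ for some $r$. There the involution is triangular with diagonal $1,-1,\dots,1$. Its trace is therefore $1$, and its fixed space has dimension $N+1$. The element $1+\tilde f$ is fixed and has the value $2$ at $0$.
\end{proof}

\begin{Theorem}\label{T1}
Let $s\neq0$, and let $p,q,\theta_1,\dots,\theta_N$ be arbitrary. For each type $(n,m,g)$, every eigenvalue $\La$ has the form (\ref{TQ}).

For non-resonant parameters, the number of solutions $(Q,Q_2)$ of (\ref{TQ}) with $QQ_2\in V_\La$, counted with intersection multiplicity, is
\begin{equation}\label{count}
\mbox{the coefficient of $t^m$ in }\ (1+t)^N(1+2t)^k .
\end{equation}
This is $\binom Nm$ for $k=0$, and $2^k$ for $n=0$.
\end{Theorem}

\begin{proof}
Assume first that the parameters are non-resonant. Let $Q$ and $Q_2$ range over nonzero polynomials of degrees \emph{at most} $n$ in $x$ and $m$ in $u$, up to scalars. Thus $(Q,Q_2)\in\Pb^n\times\Pb^m$. We impose two conditions.
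\begin{itemize}
\item $QQ_2\in V_\La$. By Lemma \ref{L2}(ii), these are $N$ equations of bidegree $(1,1)$.
\item The quotient in the Euclidean division of $W$ by $F$ is divisible by $g$. These are $k$ equations of bidegree $(1,2)$.
\end{itemize}
At a common zero, $gF$ divides $W$ by Lemma \ref{L2}(i). But $gF$ has degree $N+1+n+m$ in $x$. By Lemma \ref{L1}, both $Q$ and $Q_2$ must have full degree, and $W=\kappa_mgF$ once they are made monic. The common zeros are thus exactly the solutions to be counted.

They form a projective variety contained in the affine chart of monic pairs, so they are finite in number. By B\'ezout's theorem on $\Pb^n\times\Pb^m$ \cite[Chapter 8]{Ful}, their total multiplicity is the coefficient of $\alpha^n\beta^m$ in $(\alpha+\beta)^N(\alpha+2\beta)^k$. This is (\ref{count}), and it is positive.

For arbitrary parameters, choose non-resonant ones converging to them, with eigenvalues converging to $\La$. Along a subsequence the corresponding solutions converge in $\Pb^n\times\Pb^m$. Divisibility of $W$ by the monic polynomial $gF$ passes to the limit. Lemma \ref{L1} again gives full degrees and $W=\kappa_mgF$.
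\end{proof}

\section{Bethe ansatz equations of the homogeneous chain}

We now take all $\theta_j=0$ and $pqs\ne0$, so that $G=u^{2N+1}$ and $F=x^{2N+1}$. The eigenvalue is no longer given in advance. Write $Z=QQ_1Q_2$. A pair (\ref{Qs}) is a \emph{non-singular solution} if $Z(0)\ne0$ and the right-hand side of (\ref{TQ}) is a polynomial. It is an \emph{admissible solution} if, in addition, all zeros of $Z$ are simple.

Multiplied by $Z$, the right-hand side of (\ref{TQ}) is a polynomial in $x$. Admissible solutions are therefore the sets of roots for which the numbers $\lambda_j,-\lambda_j-1,\nu_j,-\nu_j-1$ are all distinct and nonzero, and which satisfy the Bethe ansatz equations
\begin{gather}
\bigl[a(u)P(-u)Q_1(u)+d(u)P(u+1)Q_2(u)+\kappa_m\,g(x)\,x^{2N+1}\bigr]_{u=\lambda_j}=0,\label{B1}\\
\bigl[a(u)P(-u)Q_1(u)+\kappa_m\,g(x)\,x^{2N+1}\bigr]_{u=\nu_j}=0.\label{B2}
\end{gather}
For the types considered in \cite{CYSW}, these are the equations of that paper with denominators cleared.

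\begin{Lemma}\label{L3}
For a non-singular solution, the polynomial $\La$ defined by (\ref{TQ}) is an eigenvalue, and $QQ_2\in V_\La$. The corresponding energy is
\begin{equation}\label{E}
E=N-1+\frac1p+\frac1q+\sum_{j=1}^n\frac2{\lambda_j(\lambda_j+1)}+\sum_{j=1}^m\frac2{\nu_j}.
\end{equation}
\end{Lemma}

\begin{proof}
The polynomial $\La$ is invariant under $u\to-u-1$. It has degree at most $N+1$ in $x$, and the coefficient of $x^{N+1}$ is $(-1)^m(2+\kappa_m)=2c$. Since $Z(0)\neq0$, we have $\La=a\tilde P/P+O(u^{2N+1})$. Thus $\La(0)=2pq$ and $\La\tilde\La-a\tilde a=O(u^{2N+1})$. The last function is even, so (\ref{hom}) holds and Proposition \ref{P1}(ii) applies. The same expansion gives $P\in V_\La$ and $E=a'(0)/a(0)-2P'(0)/P(0)-N$, which is (\ref{E}).
\end{proof}

For all fields, then, (\ref{count}) bounds the number of admissible solutions belonging to one eigenvalue. For the relations of \cite{CYSW} this bound is generically attained.

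\begin{Theorem}\label{T2}
Fix $N\geq1$ and $q\neq0$. There is a nonzero polynomial $D(p,c)$ with coefficients in $\mathbb Q(q)$ such that, whenever $D(p,c)\ne0$, there are $2^N$ distinct eigenvalues and the following hold.

(a) For every $m=0,\dots,N$, the equations of type $(N-m,m,1)$ have exactly $2^N\binom Nm$ admissible solutions, $\binom Nm$ for each eigenvalue.

(b) If $q\neq1$, the equations of type $(0,N+1,x)$ have exactly $2^{N+1}$ admissible solutions, two for each eigenvalue.
\end{Theorem}

The proof is given in Appendix A. It also shows that, for these solutions, the denominators in the form of the equations used in \cite{CYSW} do not vanish. The theorem applies to almost all real fields. It applies to all $N$ at once if $p$ and $c$ are algebraically independent over $\mathbb Q(q)$.

It is natural to ask whether completeness extends to all real unparallel fields. It does not.

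\begin{Theorem}\label{T3}
Let $N\geq2$, and let $m=0$ or $m=N$. For all but finitely many $\varphi\in(0,\pi)$ there are real $p>0>q$ at which some eigenvalue comes from no non-singular solution of type $(N-m,m,1)$.
\end{Theorem}

The proof is given in Appendix B. A small example shows that using both signs does not always help. Take $N=m=2$, $q=-p$ and $\La=a+d+2(c-1)x^3$. Then
\[
\La/a=1+(1-c)\,u^3/p^2+O(u^5),
\]
so $\La$ solves (\ref{hom}) and $u^2\in V_\La$. By Theorem \ref{T1} and Lemma \ref{L3}, the only candidate for $Q_2$ is $u^2$, which is singular. Here $a$ is unchanged by $(p,q)\to(-p,-q)$. Thus the equations with $M=1$ miss this eigenvalue for both signs and every angle.

We now remove the exceptional fields, by taking the type $(0,N+1,x-\zeta)$. In this case
\[
P(-\nu_j)Q_1(\nu_j)=2\nu_j(2\nu_j+1)\prod_{l\ne j}(\nu_j+\nu_l)(\nu_j+\nu_l+1),
\]
and (\ref{B2}) becomes (\ref{new}). Admissibility means that the $\nu_j$ are distinct and different from $0$ and $-1$, and that $\nu_j+\nu_l\ne-1$ for all $j,l$.

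\begin{Theorem}\label{T4}
Let $p,q,\varphi$ be any complex numbers with $pq\sin\varphi\neq0$.

(a) For all but at most $(3N+4)2^N$ values of $\zeta\in\Cb$, formula (\ref{TQ}) maps the admissible solutions of (\ref{new}) exactly two-to-one onto the set of eigenvalues. For real $p,q,\varphi$ there are then exactly $2^{N+1}$ admissible solutions, and (\ref{E}) lists the spectrum of $H$, with its multiplicities, twice.

(b) For real $p,q,\varphi$ and every non-real $\zeta$, the same holds with ``non-singular'' in place of ``admissible''.
\end{Theorem}

\begin{proof}
Fix an eigenvalue $\La$. By Lemmas \ref{L1} and \ref{L2}(i) with $Q=1$, the space $V_\La$ contains no nonzero polynomial of degree less than $N$. Since it has codimension $N$, it contains monic polynomials $S_0$ and $S_1$ of degrees $N$ and $N+1$. Its monic elements of degree $N+1$ are
\[
Q_2=S_1+tS_0,\qquad t\in\Cb .
\]

We claim that $S_0$ and $S_1$ have no common zero. By (\ref{V}), the polynomial $S_1\tilde S_0-S_0\tilde S_1$ is divisible by $u^{2N+1}$. Comparing leading terms gives
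\begin{equation}\label{wr}
S_1\tilde S_0-S_0\tilde S_1=2(-1)^Nu^{2N+1}.
\end{equation}
So a common zero could only be $u=0$. The polynomials $u^{2i}S_0$ and $u^{2i}S_1$ lie in $V_\La$ and have all degrees from $N$ on, so they span $V_\La$. By Lemma \ref{L2}(ii) they do not all vanish at $0$. This proves the claim. Consequently, \emph{any given point is a zero of $S_1+tS_0$ for at most one $t$}.

Lemmas \ref{L1} and \ref{L2} give
\[
W[1,S_1+tS_0]=\kappa_{N+1}\,(x-\chi(t))\,F,\qquad W[1,S_0]=\kappa_NF .
\]
As $W$ is quadratic in $Q_2$, the function $\chi$ is a quadratic polynomial, with leading coefficient $-\kappa_N/\kappa_{N+1}\ne0$. By Lemma \ref{L3}, the admissible solutions that give $\La$ are exactly the admissible $S_1+tS_0$ with $\chi(t)=\zeta$. The same holds for non-singular solutions.

Admissibility can fail in three ways.
\begin{itemize}
\item $Q_2$ vanishes at $0$ or $-1$. This excludes at most $2$ values of $t$.
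\item $Q_2$ has a multiple zero. That point is a zero of $S_1'S_0-S_1S_0'$, which is monic of degree $2N$. This excludes at most $2N$ values.
\item $Q_2(\nu)=Q_2(-\nu-1)=0$ for some $\nu$. Then $\nu$ is a zero of
\[
S_1(u)S_0(-u-1)-S_0(u)S_1(-u-1).
\]
This polynomial has degree $2N+1$ and is odd under $u\to-u-1$. So there are at most $N+1$ sets $\{\nu,-\nu-1\}$, which exclude at most $N+1$ values.
\end{itemize}
Remove the images of these $t$ under $\chi$, and the critical value of $\chi$. These are at most $3N+4$ numbers, and for any other $\zeta$ there are exactly two admissible solutions giving $\La$. There are at most $2^N$ eigenvalues, and exactly $2^N$ in the real case by Proposition \ref{P1}(i). This proves (a).

In the real case $\La$ is real, so $S_0$, $S_1$ and $\chi$ can be taken real. For non-real $\zeta$, the equation $\chi(t)=\zeta$ has two distinct non-real roots. For non-real $t$, a real zero of $S_1+tS_0$ would be a common zero of $S_0$ and $S_1$. Hence $Q_2(0)Q_2(-1)\ne0$, which proves (b).
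\end{proof}

\section{Discussions}

The different values of $M$ in \cite{CYSW} describe the same states, as conjectured there, and one sign is enough. They do not describe them equally often. At generic fields a sum over admissible solutions counts each state $\binom N{2M}$ times, and this factor has to be divided out of a partition function. Theorem \ref{T2} also proves the multiplicities one and two observed in \cite{Jiang}.

The $T-Q$ relations hold for all unparallel fields, but the Bethe roots can become singular. For the equations of product form ($n=0$) the role of the number of roots is now clear. Fewer than $N$ roots never suffice, $N$ roots suffice for generic but not for all fields, and $N+1$ roots always suffice. The last fact rests on the Wronskian identity (\ref{wr}).

We have not determined the exceptional fields explicitly. For $0<m<N$ we do not know whether at least one of the $\binom Nm$ solutions remains admissible at every such field. Parallel fields, which are treated by the conventional Bethe ansatz \cite{Skl88}, lie outside our argument because Lemma \ref{L1} fails for them.

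\appendix
\section*{Appendix A: Proof of Theorem \ref{T2}}
\setcounter{section}{1}\setcounter{equation}{0}

We construct the solutions near a limit in which they are explicit. This strategy is familiar from twisted closed chains \cite{TV}. Here the limit is one of large complex angle. We use the following consequence of B\'ezout's theorem: if $r$ quadratic equations in $r$ unknowns have exactly $2^r$ solutions, each has nonzero Jacobian, and so deforms holomorphically with the equations.

\medskip\noindent{\it Step 1: the limit.} Put
\[
u=\ep v,\quad p=\ep z,\quad c=q\,\ep^{-N},\quad y=x/\ep=v(1+\ep v),\quad \La=2q\ep L,\quad a=2q\ep A .
\]
Then $L=z+\ell_1y+\dots+\ell_Ny^N+y^{N+1}$, and (\ref{hom}) becomes $L\tilde L\equiv A\tilde A\pmod{v^{2N+2}}$. These equations for the $\ell_j$ are holomorphic at $\ep=0$. There $A=v+z$, and they say that $L$ is monic of degree $N+1$ with
\begin{equation}\label{lim}
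L(0)=A(0),\qquad L\tilde L-A\tilde A=(-v^2)^{N+1}.
\end{equation}
For a solution of (\ref{lim}) define monic polynomials of degrees $N$ and $N+1$ by
\begin{equation}\label{Y}
Y_0=(-1)^{N+1}(\tilde L-A)/v,\qquad Y_1=(-1)^{N+1}(\tilde L+A).
\end{equation}
Substitution gives
\begin{equation}\label{LY}
LY_i-A\tilde Y_i=v^{2N+1+i},\qquad i=0,1 .
\end{equation}

\medskip\noindent{\it Step 2: the solutions of (\ref{lim}) are branches of one algebraic function of $z$.} Write $L=\prod_{i=0}^N(v+r_i)$. Then (\ref{lim}) says that the numbers $-r_i^2$ are the roots of $w^{N+1}+w+z^2$, and that $\prod r_i=z$. When these roots are distinct there are exactly $2^N$ solutions $L$. They differ by changing the signs of an even number of the $r_i$.

Let $\omega_1,\dots,\omega_N$ be the roots of $\omega^N=-1$, and let $t_*>0$ be defined by $t_*^2=\max_{0\le\sigma\le1}(\sigma-\sigma^{N+1})$. A multiple root occurs only for $z^2=-\omega_jt_*^2$, and then exactly one root is double. In the disc $|z|<t_*$ choose $r_1,\dots,r_N$ holomorphic, with $-r_j(0)^2=\omega_j$. They are even in $z$ and do not vanish, so $r_0=z/(r_1\cdots r_N)$ is odd.

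On the diameter $z=t\sqrt{-\omega_j}$, $-t_*\le t\le t_*$, we have $-r_0^2=\sigma_-\omega_j$ and $-r_j^2=\sigma_+\omega_j$. Here $\sigma_-\le\sigma_+$ are the solutions of $\sigma-\sigma^{N+1}=t^2$ in $[0,1]$, which merge at both ends. The ratio $r_0/r_j$ is odd, so it tends to $-1$ at one of the ends. A small circuit around that end exchanges $r_0^2$ and $r_j^2$. It therefore sends $(r_0,r_j)$ to $(-r_j,-r_0)$, and it fixes the other $r_i$. Its effect on $L$ is to change the signs of $r_0$ and $r_j$. Such moves connect all $2^N$ solutions.

\medskip\noindent{\it Step 3: for all but finitely many $z$, on every branch, $Y_0$ and $Y_1$ have simple nonzero roots.} We have $Y_1(0)=\pm2z$. By Step 2, it is enough to show that each of $Y_0(0)$ and the two discriminants is nonzero at one point of one branch.

For odd $N$ take $z=0$. The solution $L=v^{N+1}+v$ gives $Y_0=v^N-2$, and the solution $L=v^{N+1}-v$ gives $Y_1=v^{N+1}+2v$.

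For even $N$ take $z$ large. Rescale $v$ by $z^{1/(N+1)}$ and divide $L$ and $A$ by $z$. Then (\ref{lim}) keeps its form, with $A=1+\delta v$ and $\delta=z^{-N/(N+1)}$. The equations depend only on $\delta^2$, and at $\delta=0$ they have $2^N$ solutions. So there is a solution $L=v^{N+1}+1+O(\delta^2)$. It gives
\[
Y_0=v^N+\delta+O(\delta^2),\qquad Y_1=v^{N+1}-2+O(\delta).
\]
Both have simple nonzero roots for small $\delta\ne0$; for $Y_0$, rescale $v$ by $\delta^{1/N}$.

Fix $z_0\neq0$ at which there are $2^N$ solutions, all with this property. By (\ref{LY}), each root $v_j$ of $Y_i$ satisfies $A(v_j)Y_i(-v_j)\ne0$. Hence
\begin{equation}\label{sq}
\mbox{the $v_j^2$ are distinct and nonzero, and } v_j\neq-z_0 .
\end{equation}
For $(z,\ep)$ near $(z_0,0)$ the $2^N$ solutions $L$ deform holomorphically. For $\ep\ne0$ they give $2^N$ distinct eigenvalues, by Proposition \ref{P1}(ii). Fix one of them.

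\medskip\noindent{\it Step 4: part (a).} By (\ref{hom}) we can write
\[
\log\frac{\La}{a}=\sum_{r=1,3,\dots,2N+1}\frac2r\,h_ru^r+O(u^{2N+2}),
\]
and $\hat h_r=\ep^rh_r$ is holomorphic near $(z_0,0)$. If $P(0)\ne0$, then $\log(\tilde P/P)$ has the same expansion with $h_r$ replaced by $\sum\rho^{-r}$, summed over the zeros $\rho$ of $P$. So $QQ_2\in V_\La$ is equivalent to
\begin{equation}\label{mom}
\sum_{j=1}^n\bigl(\lambda_j^{-r}-(\lambda_j+1)^{-r}\bigr)+\sum_{j=1}^m\nu_j^{-r}=h_r,\qquad r=1,3,\dots,2N-1 .
\end{equation}

Let $n+m=N$. Write the $N$ unknowns as $\ep v_1,\dots,\ep v_N$ and multiply (\ref{mom}) by $\ep^r$. At $\ep=0$ the equations become $\sum v_j^{-r}=\hat h_r$. By (\ref{LY}) they are solved by the roots of $Y_0$. The Jacobian is a nonzero multiple of the Vandermonde determinant of the $v_j^{-2}$, which is nonzero by (\ref{sq}).

Any $m$ of the $N$ roots of $Y_0$ may be assigned to $Q_2$. The implicit function theorem thus gives $\binom Nm$ different pairs $(Q,Q_2)$ for small $\ep\ne0$. They satisfy (\ref{TQ}) by Lemmas \ref{L1} and \ref{L2}. The zeros of $Z$ are $\ep v_j$ and $-1-\ep v_j$, so the pairs are admissible.

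\medskip\noindent{\it Step 5: part (b).} Now $n=0$ and $m=N+1$. Besides (\ref{mom}), the coefficient of $u^{2N+1}$ in $W$ must vanish. Since $d=2(1-p)(1-q)u^{2N+1}+\cdots$, by (\ref{W}) this condition is
\begin{equation}\label{extra}
\Bigl(h_{2N+1}-\sum_{j=1}^{N+1}\nu_j^{-2N-1}\Bigr)\prod_{j=1}^{N+1}\frac{\nu_j+1}{\nu_j-1}=\frac{(2N+1)(1-p)(1-q)}{2pq}.
\end{equation}
Multiply it by $\ep^{2N+1}$. The right-hand side becomes $O(\ep^{2N})$, and is nonzero for small $\ep\ne0$ because $q\neq1$.

For the first solution put $\nu_j=\ep v_j$ for all $j$. At $\ep=0$ we get $\sum v_j^{-r}=\hat h_r$ for $r=1,3,\dots,2N+1$. The roots of $Y_1$ solve this system by (\ref{LY}), with nonzero Jacobian as before. The resulting solution is admissible.

For the second put $\nu_j=\ep v_j$ for $j\le N$, and keep $\nu_{N+1}$ near $-1$. At $\ep=0$ the system is solved by the roots of $Y_0$ together with $\nu_{N+1}=-1$. The rescaled first factor in (\ref{extra}) is nonzero there, because $LY_0-A\tilde Y_0$ vanishes to order exactly $2N+1$. The Jacobian is thus block triangular and invertible. By (\ref{extra}), the number $\nu_{N+1}+1$ is nonzero and $O(\ep^{2N})$. Hence $-\nu_{N+1}-1$ differs from $0$ and from each $\ep v_j$, and this solution is admissible too.

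\medskip\noindent{\it Step 6: conclusion.} By Theorem \ref{T1} and Lemma \ref{L3} there are no other admissible solutions. For those constructed, (\ref{sq}) also shows that $P$ is coprime to $(u+p)(u+q)\tilde P$ for small $\ep\ne0$. With admissibility, this makes the denominators in \cite{CYSW} nonzero.

All these properties therefore hold on a nonempty Euclidean open set of $(p,c)\in\Cb^2$. By Chevalley's theorem, the set on which they hold is constructible and defined over $\mathbb Q(q)$. Being Zariski dense, it contains the complement of a curve $D(p,c)=0$ defined over that field. \qed

\section*{Appendix B: Proof of Theorem \ref{T3}}
\setcounter{section}{2}\setcounter{equation}{0}

We show that $P(0)$ changes sign near $p=q=0$. In this appendix $pq=0$ is allowed, and $f_j$ denotes the coefficient of $u^j$ in a function $f(u)$.

\medskip\noindent{\it Step 1: the polynomial $P$.} Consider polynomials of degree at most $N$, in $x$ if $m=0$ and in $u$ if $m=N$. For any eigenvalue, $V_\La$ contains a nonzero polynomial of this kind. This follows from Lemma \ref{L2}(ii) if $pq\neq0$, and by taking a limit otherwise. By Lemmas \ref{L1} and \ref{L2}(i) its degree is exactly $N$. So there is a unique monic one, which we call $P$. By uniqueness and compactness of projective space, $P$ depends continuously on $(p,q,\La)$. It is real when the data are real. By Lemma \ref{L3}, it suffices to find real $p>0>q$ and an eigenvalue with $P_0=0$.

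Define $\Gamma$ and $\Omega$, regular at $u=0$, by
\[
\La\tilde\La-a\tilde a=u^{2N+2}\,\Gamma,\qquad \La P-a\tilde P=u^{2N+1}\,\Omega .
\]
Eliminating $\tilde P$ between the second equation and its reflection gives $u\Gamma P=\tilde\La\Omega-a\tilde\Omega$. The coefficient of $u$ is
\begin{equation}\label{P0}
\Gamma_0P_0=4pq\,\Omega_1-(\La_1+a_1)\,\Omega_0 .
\end{equation}

\medskip\noindent{\it Step 2: a base point.} We claim that at $p=q=0$, for all but finitely many $c$, there is an eigenvalue $\La^*$ with
\begin{equation}\label{base}
\La^*=2u^2+O(u^3),\qquad \Gamma_0\,\Omega_0\,P_2\ne0 .
\end{equation}
The set of such $c$ is constructible, so it is enough to treat large $c$. Put $u=\ep v$, $c=\ep^{1-N}$, $y=x/\ep$, and look for $\La^*=2x^2U$ with $U=1+\dots+y^{N-1}$. Then (\ref{hom}) gives $N-2$ quadratic equations for $N-2$ unknowns. At $\ep=0$ they read
\[
U\tilde U=1+(-v^2)^{N-1}.
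\]
There are $2^{N-2}$ solutions $U=\prod_{i=1}^{N-1}(v+r_i)$, where the $r_i^2$ are distinct and $\prod r_i=1$. They deform to small $\ep$, and give eigenvalues by Proposition \ref{P1}(ii). Choose one with $U'(0)=\sum1/r_i\ne0$. For $N=2$ we have $U=v+1$. For $N\ge3$ the choice is possible because reversing $r_1$ and $r_2$ changes the sum.

The limits $L=v^2U$ and $A=v^2$ of $\La^*/2\ep^2$ and $a/2\ep^2$ satisfy (\ref{lim}). Regard $P(\ep v)$ as a polynomial in $y$ or in $v$, and normalize its coefficient vector to have length one. Any limit $Y$ as $\ep\to0$ has degree at most $N$ and satisfies $LY\equiv A\tilde Y\pmod{v^{2N+1}}$. Since $\deg(LY-A\tilde Y)=N+1+\deg Y$, every nonzero such $Y$ has degree $N$. So $Y$ is a nonzero multiple of the polynomial $Y_0=\pm v(\tilde U-1)$ of (\ref{Y}). Now (\ref{lim}), (\ref{LY}) and $U'(0)\ne0$ show, in turn, that $\Gamma_0$, $\Omega_0$ and $P_2$ are nonzero for small $\ep\neq0$. This proves the claim.

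\medskip\noindent{\it Step 3: the change of sign.} Fix $\varphi\in(0,\pi)$ and $\La^*$ satisfying (\ref{base}). For small real $p,q$, consider the cluster of eigenvalues near $\La^*$, counted with multiplicity. They are real by Proposition \ref{P1}(i).

Choose a real linear combination of the coefficients of $\tau$ that separates the distinct eigenvalues at $p=q=0$. Its spectral projection $\Pi$ onto the cluster is analytic in $(p,q)$. The sum of $\La_1$ over the cluster equals ${\rm tr}\,\Pi\,\tau'(0)$. It is analytic, vanishes at the origin, and is even by (\ref{flip}). Hence
\begin{equation}\label{sum}
\sum_{\rm cluster}\La_1=O(p^2+q^2).
\end{equation}

Let $(p,q)=(2t,-t)$ or $(t,-2t)$, with $t\to0^+$, so that $p+q=\pm t$. In the cluster,
\[
\La_0=a_0=2pq,\qquad a_1=2(p+q)+O(t^2),\qquad \La_2,\,a_2\to2 .
\]
The coefficient of $u^2$ in (\ref{hom}) gives $\La_1^2-a_1^2=2a_0(\La_2-a_2)=o(t^2)$. Therefore
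\[
\La_1=\pm2(p+q)+o(t).
\]
By (\ref{sum}), both signs occur in the cluster, on each of the two rays.

For the upper sign, (\ref{P0}) gives
\begin{equation}\label{up}
P_0=-4(p+q)\,\Omega_0/\Gamma_0+o(t).
\end{equation}
For the lower sign we use the coefficients of $u$ and $u^3$ in $\La P-a\tilde P$, which vanish because $N\geq2$:
\begin{gather*}
(\La_1-a_1)P_0+2a_0P_1=0,\\
(\La_3-a_3)P_0+(\La_2+a_2)P_1+(\La_1-a_1)P_2+2a_0P_3=0 .
\end{gather*}
The first gives $P_0=\frac{pq}{p+q}P_1(1+o(1))$. The second then gives $P_1=(p+q)P_2(1+o(1))$. Thus $P_0=pq\,P_2(1+o(1))$, and $P_0P_2<0$ on both rays.

By (\ref{base}) and (\ref{up}), for the upper sign the product $P_0P_2$ has opposite signs on the two rays. So for small $t$, the number of eigenvalues in the cluster with $P_0P_2>0$ is zero at one end of the segment from $(2t,-t)$ to $(t,-2t)$, and positive at the other. Along this segment $p>0>q$ and $P_2\ne0$. By continuity, $P_0=0$ for some eigenvalue at some point of the segment. \qed

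\end{document}
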